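\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Free}{\mathit{Free}}
\newcommand{\Cob}{\mathit{Cob}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Proof}{{\bf Proof}.\ }
\newcommand{\Endproof}{\hfill$\Box$}
\newcommand{\sip}{\smallskip}
\newcommand{\bip}{\bigskip}

\begin{document}
\sloppy

\title{Nijenhuis infinity and the odd dual numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Merkulov's theorem that algebras over the dg operad
$N_\infty$ are homological vector fields commuting with the de Rham
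differential, and hence, in $\R^n$, formal Nijenhuis structures vanishing at
the origin. The proof rests on one observation: the Koszul dual of the operad
$N$ of homologically trivial dg Lie algebras is the operad of multilinear chain
maps of the two-dimensional acyclic complex. As a by-product we find that $N$
is Koszul.
\end{abstract}

\bip

{\bf 1. Introduction.} A strong homotopy algebra can be presented as a
representation of a free dg operad, or as a solution of a quadratic equation on
a formal manifold. The model case is that of $L_\infty$ algebras, which are the
same as homological vector fields \cite{K}. Read backwards, this dictionary
suggests that the integrability conditions of differential geometry are
the higher homotopy relations of small algebraic structures.

\sip

Merkulov \cite{Me} established this for the Nijenhuis condition. He introduced
a quadratic operad $N$, whose algebras are split homologically trivial dg Lie
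algebras, and the associated minimal dg operad $N_\infty=\mathbf{D}N^!$. His
main result \cite[Theorem 5.2.1]{Me} identifies $N_\infty$-structures on $V$
with homological vector fields on the shifted tangent bundle of $V$ which
commute with the de Rham differential. The argument is a sequence of
calculations, made first for a smaller operad, pre-Lie$^2$, and then extended
to $N$. One lists the relations and their orthogonal complement, finds the dual
operad in every arity, writes out the cobar differential, and recognizes in it
the Fr\"olicher--Nijenhuis bracket. Strohmayer \cite{St} later used
Poincar\'e--Birkhoff--Witt bases to show that the smaller operad is Koszul, so
that Nijenhuis structures are representations of its minimal resolution.

\sip

In this paper we replace these calculations by a study of the algebra
$\La=k[\ep]$ on one odd generator, with $d=\p/\p\ep$. Both sides of the theorem
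concern operations on $\La\ot V$ which commute with $d$. Such operations form
the operad $Z\ot\cE_V$, where $Z$ consists of the operations on $\La$ which
commute with $d$. The theorem is then a formal consequence of the fact that $Z$
is quadratic, and this fact is the Leibniz rule together with associativity.
We never expand the relations of $N$, the cobar differential or the
Fr\"olicher--Nijenhuis bracket, and pre-Lie algebras do not occur.

\sip

Several ingredients are known. Merkulov noticed that the products $ab$,
$a\,db$ and $da\,db$ of a commutative dg algebra give an example of an
$N^!$-algebra \cite[4.3.1]{Me}; we show in effect that this example is
universal. The operad of all such products is a semidirect product in the sense
of Salvatore and Wahl \cite{SW}. It appears in Uchino's work on derived
brackets, where the suboperad generated by $ab$ and $a\,db$ is observed to be
quadratic \cite[2.3, 3.2]{U}. Our Lemma 2.2.1 is a case of the universal
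property of the cobar construction \cite{GJ,GK,LV}, and the proof of
Proposition 4.2 uses the linear algebra behind the morphism
$\mathit{Lie}\to P^!\ot P$ of \cite{GK}. The description of the shifted tangent
bundle by $\La$-points is standard in supergeometry. Our contribution is the
identification of $N^!$ with $Z$, and the proof which results from it.

\sip

Section 2 fixes the definitions. We describe $Z$ in Section 3, compare it with
$N$ in Section 4, and deduce the theorem and its geometric corollaries in
Section 5. The final Section 6, on Koszulness, is not needed for the theorem.

\bip

{\bf 2. Two equations or one?} We work with $\mathbb{Z}$-graded vector spaces
over a field $k$ of characteristic zero. Differentials have degree $1$, and
commutators and symmetry are understood in the graded sense. As in \cite{Me},
operads are given by partial compositions $\circ_i$ and need not have units. We
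write $[n]=\{1,\ldots,n\}$ and $\cE_V(n)=\mathrm{Hom}(V^{\ot n},V)$. Tensor
products of operads are taken arity by arity. Homological vector fields and
cobar differentials are both defined by means of the following product.

\bip

{\bf 2.1. Reminder on formal vector fields.} A {\em series} in an operad $\cO$
is a sequence $X=(X_n)$ of invariants $X_n\in\cO(n)^{\bS_n}$ of the same
degree. For two series put
$$
(X*Y)_n=\sum_{I\subset[n]}\bigl(X_{n-\#I+1}\circ_1Y_{\#I}\bigr)^{\sigma_I},
$$
where the shuffle $\sigma_I$ gives the labels in $I$ to the inputs of
$Y_{\#I}$.

A {\em vector field} on the formal neighbourhood of $0$ in a graded space $W$
is a series in $\cE_W$, the sequence of its Taylor coefficients, and the Lie
bracket of vector fields is the commutator of $*$. Equivalently, a vector field
is a coderivation of the symmetric coalgebra $\odot^\bullet W$ or, if
$\dim W<\infty$, a continuous derivation of the ring of formal power series on
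$W$. A vector field $Q$ is {\em homological} if it has degree $1$ and $Q*Q=0$.

\bip

{\bf 2.2. Reminder on the cobar construction.} Let $\cA$ be a graded operad
with finite-dimensional components. Its cobar construction $\Cob(\cA)$ is the
free operad on $\cA^*[-1]$ with the following differential. A homogeneous basis
$\{z\}$ of $\cA(n)$ gives dual generators $x_z$ of degree $1-|z|$, and the
canonical tensors
$$
X_n=\sum_z z\ot x_z\ \in\ \cA(n)\ot\cA(n)^*[-1]
$$
form a series $X$ of degree $1$ in $\cA\ot\Cob(\cA)$. The differential $\delta$
is the derivation which acts on generators as the transpose of composition in
$\cA$, summed over all trees with one internal edge. In a formula,
\begin{equation}\label{cobar}
(1\ot\delta)X=-X*X;
\end{equation}
see \cite[6.5]{LV}. The opposite overall sign gives an isomorphic dg operad.

\bip

{\bf 2.2.1. Lemma.} {\em Let $\La$ be a finite-dimensional graded space, $\cA$
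a suboperad of $\cE_\La$, and $(V,\p)$ a dg vector space. Representations of
$\Cob(\cA)$ in $(V,\p)$ correspond bijectively to homological vector fields on
$\La\ot V$ of the form $1\ot\p+q$, where $q$ is a series in the suboperad
$\cA\ot\cE_V$ of $\cE_\La\ot\cE_V=\cE_{\La\ot V}$.}

\sip

\Proof A morphism of graded operads $\rho:\Cob(\cA)\to\cE_V$ is a family of
equivariant maps $\cA(n)^*[-1]\to\cE_V(n)$. This is the same as a series
$q=(1\ot\rho)X$ of degree $1$ in $\cA\ot\cE_V$. By (\ref{cobar}), the equality
$[\p,\rho(x_z)]=\rho(\delta x_z)$ holds for all generators if and only if
$[1\ot\p,q]=-q*q$. As $\p^2=0$, this says that $(1\ot\p+q)*(1\ot\p+q)=0$.
\Endproof

\bip

{\bf 2.3. Reminder on Koszul duality.} Let $F$ be a finite-dimensional graded
$\bS_2$-module, let $E=F^*[-1]$, and let $X_2\in F\ot E$ be the canonical
tensor. The element
$$
\omega=X_2*X_2\ \in\ \Free(F)(3)\ot\Free(E)(3)
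$$
consists of one copy of $X_2\ot X_2$ for each of the three binary trees with
three leaves. It is therefore nondegenerate, and puts the two factors in
duality. The dual of a quadratic operad $P=\Free(E)/\langle R\rangle$ is
$$
P^\perp=\Free(F)/\langle R^\perp\rangle,
\qquad\mbox{and}\qquad P_\infty:=\Cob(P^\perp).
$$
This is the usual definition $P_\infty=\mathbf{D}P^!$ of \cite{GK}, with the
operadic suspension which is built into $\mathbf{D}$ applied first. Namely,
$P^\perp$ is $P^!\{1\}$ in the notation of \cite[3.2]{Me}, and is the linear
dual of the reduced Koszul dual cooperad of \cite[7.2]{LV}. The dg operad
$P_\infty$ is minimal, since its generators have arity at least $2$ and
$\delta$ is quadratic.

\bip

{\bf 3. Operad of chain maps.} From now on
$$
\La=k\oplus k\ep,\qquad |\ep|=-1,\qquad \ep^2=0,\qquad d1=0,\qquad d\ep=1.
$$
This is a commutative dg algebra.

\bip

{\bf 3.1. Definition.} For $n\geq2$ let $Z(n)=\{f\in\cE_\La(n):[d,f]=0\}$, and
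let $Z(n)=0$ for $n<2$.

\sip

Since $[d,\ ]$ is a derivation of $\cE_\La$, this is a suboperad. For
$I\subset[n]$ let $z_I\in\cE_\La(n)$ be the operation of degree $\#I$ which
applies $d$ to the arguments with labels in $I$, with the Koszul sign, and then
multiplies all the arguments. Both $d$ and the multiplication commute with $d$,
hence so does $z_I$.

\bip

{\bf 3.2. Lemma.} {\em The operations $z_I$, $I\subset[n]$, form a basis of
$Z(n)$.}

\sip

\Proof Let $p:\La\to k$ be the evaluation at $\ep=0$, so that
$c=p(c)+\ep\,p(dc)$ for all $c\in\La$. If $[d,f]=0$, then
$f=pf+(-1)^{|f|}\ep\,pfd$. Thus $f\mapsto pf$ embeds $Z(n)$ into
$(\La^{\ot n})^*$. The functional $pz_I$ is $\pm1$ on the tensor monomial which
has $\ep$ exactly in the positions $I$, and is zero on the other monomials. So
the $pz_I$ form a basis of $(\La^{\ot n})^*$. \Endproof

\bip

{\bf 3.3. Proposition.} {\em The operad $Z$ is quadratic. That is, if
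$\pi:\Free(Z(2))(3)\to Z(3)$ denotes the composition, then the natural map
$\Free(Z(2))/\langle\ker\pi\rangle\to Z$ is an isomorphism.}

\sip

\Proof By Lemma 3.2, $\Free(Z(2))(n)$ is spanned by binary trees with $n$
labelled leaves in which some edges other than the root edge are marked. A
vertex stands for the multiplication and a mark for $d$. As $\La$ is
commutative, the order of the inputs at a vertex matters only up to sign. The
kernel of $\pi$ contains the relations
$$
u\cdot d(v\cdot w)=u\cdot(dv\cdot w)+(-1)^{|v|}\,u\cdot(v\cdot dw),
\qquad
(u\cdot v)\cdot w=u\cdot(v\cdot w),
$$
in which each of $u,v,w$ is an argument or the differential of an argument, and
terms containing $dd$ are omitted.

The first relation moves a mark on an internal edge one step away from the
root. Modulo this relation, therefore, every tree is a linear combination of
trees with marks on the leaves only. Modulo the second, two such trees with the
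same set $I$ of marked leaves agree up to sign. So in arity $n$ the quotient is
spanned by one element for each $I\subset[n]$. These elements are sent to the
$\pm z_I$, which form a basis of $Z(n)$. \Endproof

\bip

{\bf 4. The operad $N$ and its dual.} Let $V$ be a graded vector space. Put
$W=\La\ot V=V\oplus\ep V$, and write $d$ also for $d\ot1$. Since
$[d,z\ot f]=[d,z]\ot f$, we have
\begin{equation}\label{commutant}
\{G\in\cE_W(n):[d,G]=0\}=Z(n)\ot\cE_V(n),\qquad n\geq2.
\end{equation}

\sip

{\bf 4.1. Definition} \cite[4.1, 4.2]{Me}. An {\em $N$-algebra} structure on
$V$ is a Lie bracket on $\fg=V\oplus\Pi V$, $|\Pi|=1$, for which the
differential $a+\Pi b\mapsto\Pi a$ is a derivation. The operad $N$ is generated
by the independent components of a skew-symmetric bracket obeying this Leibniz
rule. Its relations are the components of the Jacobi identity.

\sip

Let us put this into the notation of Section 2. The complex $\fg[1]$ is $W$,
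the summands $\Pi V$ and $V$ of $\fg$ becoming $V$ and $\ep V$. Under the shift
a skew-symmetric bracket becomes a symmetric operation $B\in\cE_W(2)$ of degree
$1$, the Leibniz rule becomes $[d,B]=0$, and the Jacobi identity becomes
$B*B=0$. By (\ref{commutant}) the Leibniz rule means that
$$
B=\sum_{I\subset[2]}z_I\ot b_I=(1\ot\rho)X_2
$$
for a unique equivariant map $\rho$ from $E=Z(2)^*[-1]$ to $\cE_V(2)$. Here
$b_\emptyset$ is symmetric of degree $1$, the products $b_{\{1\}}$ and
$b_{\{2\}}$ of degree $0$ are opposite to each other, and $b_{\{1,2\}}$ is
skew-symmetric of degree $-1$. Up to sign conventions these are the operations
$[\,\bullet\,]$, $\circ$ and $\star$ of \cite{Me}. Extending $\rho$ to
$\Free(E)$, we get $B*B=(\pi\ot\rho)\omega$, where $\omega$ is the tensor of
2.3 for $F=Z(2)$. Thus
\begin{equation}\label{N}
N=\Free(E)/\langle R\rangle,\qquad R=\mathrm{span}\{r_I\},\qquad
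(\pi\ot1)\,\omega=\sum_{I\subset[3]}z_I\ot r_I .
\end{equation}
The $r_I$ with $\#I=0,1,2,3$ are the four families of identities spelled out
in \cite{Me}. We shall not need their explicit form.

\bip

{\bf 4.2. Proposition.} {\em $N^\perp=Z$, and therefore $N_\infty=\Cob(Z)$.}

\sip

\Proof The duality is defined by $\omega$. So, by (\ref{N}), the pairing of a
homogeneous $y\in\Free(Z(2))(3)$ with $r_I$ is, up to sign, the coefficient of
$z_I$ in $\pi(y)$. Hence $R^\perp=\ker\pi$, and Proposition 3.3 applies.
\Endproof

\bip

{\bf 5. Nijenhuis$_\infty$ algebras as vector fields.} Let $\cM$ be the formal
manifold of the complex $\fg=V\oplus V[-1]$, that is, the formal neighbourhood
of $0$ in $\fg[1]=W$. It is the shifted tangent bundle of the formal
neighbourhood $\hat V$ of $0$ in $V$. Its functions are the differential forms
on $\hat V$, and the linear vector field $d$ is the de Rham differential.

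\bip

{\bf 5.1. Theorem} (Merkulov). {\em For any dg vector space $(V,\p)$, the
formula
$$
Q=1\ot\p+\sum_{n\geq2}\ \sum_{I\subset[n]}z_I\ot\rho(x_{z_I})
$$
defines a bijection from representations $\rho$ of $N_\infty$ in $(V,\p)$ to
homological vector fields $Q$ on $\cM$ which commute with $d$, vanish at $0$,
and have linear part $1\ot\p$.}

\sip

\Proof By Proposition 4.2 and Lemma 2.2.1, the representations correspond to
the homological vector fields $1\ot\p+q$ with $q$ a series in $Z\ot\cE_V$. As
$d$ is linear, a vector field commutes with it if and only if each Taylor
coefficient does, and $1\ot\p$ commutes with $d$. By (\ref{commutant}), the
series in $Z\ot\cE_V$ are exactly the vector fields which commute with $d$ and
have no constant or linear term. \Endproof

\bip

{\bf 5.1.1. Remark.} The conditions on the constant and linear terms are not
displayed in \cite[5.2.1]{Me}. They express the fact that $\mathbf{D}N^!$ has
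no generators of arity less than $2$. One may wish to admit such operations, as
the unary map $\mu_{0,1}$ is admitted at the beginning of
\cite[Section 5]{Me}. It then suffices to allow $n\geq1$, or $n\geq0$, in
Definition 3.1. This adds two, respectively three, generators to $\Cob(Z)$, and
the quotient by them is $N_\infty$. Lemmas 2.2.1 and 3.2 and formula
(\ref{commutant}) hold in all arities. So the same proof gives all homological
vector fields commuting with $d$ which vanish at $0$, respectively all of them
without restriction.

\bip

{\bf 5.2. Back to tensors.} Let $\dim V<\infty$, choose linear coordinates
$t^a$ on $V$, and put $\theta^a=dt^a$ and $\p_a=\p/\p t^a$. Repeated indices
are summed. A derivation $Q$ commutes with $d$ if and only if
$$
Q(t^a)=K^a,\qquad Q(\theta^a)=(-1)^{|Q|}dK^a
$$
for some differential forms $K^a$, which may be chosen freely. Such a $Q$ is
called the Lie derivative $L_K$ along the vector-valued form $K=K^a\p_a$, and
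the Fr\"olicher--Nijenhuis bracket is defined by $[L_K,L_{K'}]=L_{[K,K']}$
\cite{FN}. So a field $L_K$ of degree $1$ is homological if and only if
$[K,K]=0$. Split $K=\eth+\Gamma$ into its parts of zero and of positive form
degree. The equation becomes
$$
[\eth,\eth]=0,\qquad [\eth,\Gamma]+\tfrac12[\Gamma,\Gamma]=0,
$$
which is the form it has in \cite{Me}. The description of $pz_I$ in Lemma 3.2
shows that the Taylor coefficients of $K$ are, up to sign, the operations
$\rho(x_{z_I})$, the inputs in $I$ being the form arguments. Thus our bijection
is the one of \cite{Me}.

\bip

{\bf 5.2.1. Corollary.} {\em Let $k=\R$. Representations of $N_\infty$ in
$\R^n$, placed in degree $0$, correspond bijectively to formal endomorphisms
$J$ of the tangent bundle of $\R^n$ such that $J(0)=0$ and the Nijenhuis tensor
$$
N_J(\xi,\eta)=[J\xi,J\eta]+J^2[\xi,\eta]-J[\xi,J\eta]-J[J\xi,\eta]
$$
vanishes.}

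\sip

\Proof For degree reasons, a vector field of degree $1$ commuting with $d$ has
$Q(t^a)=J^a_b(t)\theta^b$ and $Q(\theta^a)=-\p_cJ^a_b\,\theta^c\theta^b$, with
$J$ arbitrary. It vanishes at $0$, and its linear part vanishes if and only if
$J(0)=0$. The derivation $Q^2$ commutes with $d$, so it is zero if and only if
it kills every $t^a$. Finally,
$$
Q^2(t^a)=\bigl(J^e_c\,\p_eJ^a_b-J^a_e\,\p_cJ^e_b\bigr)\theta^c\theta^b
=\tfrac12\,N_J(\p_c,\p_b)^a\,\theta^c\theta^b .
$$
\Endproof

\bip

{\bf 5.3. Contractibility.} A formal dg manifold is {\em contractible} if it is
isomorphic to one whose vector field is linear and acyclic \cite{K}.

\bip

{\bf 5.3.1. Corollary.} {\em For every $Q$ as in Theorem 5.1, the vector field
$D=d+Q$ is homological and $(\cM,D)$ is isomorphic to $(\cM,d)$. In particular
$(\cM,D)$ is contractible.}

\sip

\Proof We have $D^2=d^2+[d,Q]+Q^2=0$. The isomorphism consists in taking $t^a$
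and $Dt^a$ as new coordinates. To say this for arbitrary $V$, let
$\tau:\odot^\bullet W\to V\subset W$ be the projection, and let $\Phi$ be the
coalgebra endomorphism of $\odot^\bullet W$ whose projection to $W$ is
$\phi=\tau+\ep\,\tau D$. Its linear part $a+\ep b\mapsto a+\ep(b+\p a)$ is
invertible, hence so is $\Phi$. The maps $d\Phi$ and $\Phi D$ are coderivations
along $\Phi$, and their projections to $W$ agree, since $d\phi=\tau D=\phi D$.
So $d\Phi=\Phi D$. \Endproof

\bip

{\bf 5.3.2. Remark.} Thus $Q\mapsto d+Q$ embeds the minimal $N_\infty$-algebras,
those with $\p=0$, into contractible dg manifolds. Its image meets every
isomorphism class, because any acyclic complex has the form $\La\ot V$. This is
the sense in which we obtain the correspondence of \cite[5.2.2]{Me}. The image
does not contain every homological vector field with linear part $d$. Indeed,
take $J$ on $\R^n$ with $J(0)=0$ and $N_J\neq0$, use $t^a$ and
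$\eta^a=\theta^a+J^a_b\theta^b$ as coordinates, and set $Dt^a=\eta^a$,
$D\eta^a=0$. By Corollary 5.2.1, $D-d$ does not come from an
$N_\infty$-structure.

\bip

{\bf 6. A by-product.} Marked trees also show that $N_\infty$ is a resolution
of $N$. This is the analogue for $N$ of Strohmayer's theorem \cite{St}, and is
not claimed in \cite{Me}. Here we use one outside result, the Koszulness of the
commutative operad $\Com$, taken in arities $\geq2$ \cite{GK}: each complex
$\Cob(\Com)(m)$, graded by the number of vertices, has cohomology only in its
top term, the one spanned by binary trees.

\bip

{\bf 6.1. Proposition.} {\em The natural map $N_\infty\to N$ is a
quasi-isomorphism.}

\sip

\Proof By 3.2 and 4.2, the dual of the finite-dimensional complex $N_\infty(n)$
has a basis of marked trees as in 3.3, now with vertices of any arity $\geq2$.
Its differential is a signed sum of contractions of internal edges. When the
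contracted edge is marked, the mark passes in turn to each unmarked input of
its upper vertex, by the Leibniz rule.

Filter this complex by the sum, over all marked edges, of the number of leaves
above the edge. Contracting an unmarked edge preserves this sum, and
contracting a marked one lowers it. So in the associated graded complex only
unmarked edges are contracted. That complex is a direct sum indexed by the
marked trees $T$ which remain after all unmarked internal edges have been
contracted. The summand for $T$ is, up to a shift of the internal degree, the
tensor product of the complexes $\Cob(\Com)(m_v)^*$, where $v$ runs over the
vertices of $T$ and $m_v$ is the arity of $v$. Its homology lies in the span of
binary trees. Hence $N_\infty(n)$, graded by the number of vertices, has
cohomology only in its top term $\Free(E)(n)$. By (\ref{cobar}) and (\ref{N})
we have $\delta x_{z_I}=\pm r_I$ for $I\subset[3]$, so this cohomology is
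$(\Free(E)/\langle R\rangle)(n)=N(n)$. \Endproof

\bip

\end{document}
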